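\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Dimensions of Signature Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Am\'endola, Friz and Sturmfels showed that the varieties of $k$th signature tensors of piecewise linear paths, and of polynomial paths, eventually fill the universal variety. They conjectured that these varieties always have the dimension predicted by counting parameters. We prove this for piecewise linear paths in every dimension when $k\ge 40$, and for both families in the plane for all $k$. The remaining piecewise linear cases are settled asymptotically. We also prove rational identifiability for planar polynomial paths in the full conjectured range, and for piecewise linear paths in an asymptotically sharp range when $k\ge6$.
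\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a piecewise smooth path in $\RR^d$, where $d\ge2$. Its \emph{$k$th signature tensor} is
\[
\sigma^{(k)}(X)=\int_{0\le t_1\le\cdots\le t_k\le1}{\rm d}X(t_1)\otimes\cdots\otimes{\rm d}X(t_k).
\]
Am\'endola, Friz and Sturmfels \cite{AFS} studied the complex projective varieties swept out by these tensors. Arbitrary paths give the \emph{universal variety} $\cU_{d,k}$. Its dimension is $\lambda_{d,k}-1$, where $\lambda_{d,k}$ counts the Lyndon words of length $\le k$ in $d$ letters. Paths with $m$ linear segments give a subvariety $\cL_{d,k,m}$, and polynomial paths of degree $m$ give a subvariety $\cP_{d,k,m}$.

By \cite[Theorem 5.6]{AFS}, there are smallest integers $M$ and $M'$ with $\cL_{d,k,M}=\cP_{d,k,M'}=\cU_{d,k}$. That theorem does not determine them. For $k\ge3$, Conjecture 6.10 of \cite{AFS} predicts
\begin{equation}\label{eq:conj}
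\dim\cL_{d,k,m}=\dim\cP_{d,k,m}=\min\{dm,\lambda_{d,k}\}-1,
\end{equation}
and hence $M=M'=\lceil\lambda_{d,k}/d\rceil$. Conjecture 6.12 adds that both varieties are \emph{rationally identifiable}, meaning that their parametrizations are birational, when $dm<\lambda_{d,k}$.

These conjectures were checked by computer in \cite{AFS} for $m\le15$ and $m\le5$ respectively. Pfeffer, Seigal and Sturmfels \cite{PSS} proved identifiability of piecewise linear paths for $m\le d$, and they verified the dimension for polynomial paths with $m\le\min\{d,30\}$. Schmitz \cite{Sch} gave a recovery algorithm for $m=d$. More recently, the linear span of $\cL_{d,k,m}$ was described in \cite{LP}, and dimensions for splines were computed in examples in \cite{ALS}. The range $m\le d$ is far below the conjectured threshold $\lambda_{d,k}/d$, which is at least $d^{k-1}/k$.

The main result of this paper, Theorem \ref{thm:main}, states that
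\[
\dim\cL_{d,k,m}=\min\{dm,\lambda_{d,k}\}-1\qquad\text{for all $d$, all $m$ and all $k\ge40$.}
\]

Our model is the theory of secant varieties, with sums of points replaced by products in a nilpotent group. We adapt two ideas from that theory. One is the stationarity argument of \AA dlandsvik \cite{Adl}, Nenashev \cite{Nen}, and Taveira Blomenhofer and Casarotti \cite{TBC}. The other is the Horace method of Alexander and Hirschowitz \cite{AH}. The two were combined for Segre--Veronese varieties in \cite{ABGO}. The difficulty for paths is that segments cannot be permuted, and that changing one segment moves all later ones.

The sections are arranged as follows. Section \ref{sec:tangent} translates the problem into linear algebra and bounds the gain in dimension from one more segment. Section \ref{sec:plane} treats $d=2$. Theorem \ref{thm:plane} proves (\ref{eq:conj}) for both families and all $k$, and it proves the identifiability conjecture for planar polynomial paths. Section \ref{sec:asymptotic} concerns piecewise linear paths for arbitrary $d$ and $k\ge3$. Theorem \ref{thm:bounds} gives their dimension for all but a vanishing fraction of the values $m\le M$, and it gives identifiability in a similar range for $k\ge6$. Section \ref{sec:exact} removes the error term from the dimension for $k\ge40$.

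We do not settle the two conjectures completely. Remark \ref{rem:open} lists the cases that remain open.

\section{From Tensors to Tangent Spaces}\label{sec:tangent}

This section fixes notation and is valid for all $k\ge1$. Afterwards we assume $k\ge3$.

\subsection{The Free Nilpotent Group}

Let $V=\CC^d$, let $\fg=\fg_1\oplus\cdots\oplus\fg_k$ be the free nilpotent Lie algebra on $\fg_1=V$, and let $G=\exp(\fg)$. We write $\fg_{\le i}$ and $\fg_{>i}$ for the evident partial sums. A statement \emph{at level $i$} refers to $\fg/\fg_{>i}$. A subspace $W\subseteq V$ generates a subalgebra $\fg(W)$. The dilation $D_t$ multiplies $\fg_i$ by $t^i$. The tensor algebra of $V$ acts on $\fg$ by $x\cdot\xi=[x,\xi]$. For $g\in G$ this is the adjoint action.

We abbreviate $\lambda_j=\lambda_{j,k}$ and $\Delta_j=\lambda_j-\lambda_{j-1}$, so $\dim\fg=\lambda_d$. Let $N_r$ count the Lyndon words of length $\le k$ that use precisely $r$ given letters. Then $N_1=1$ and
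\begin{equation}\label{eq:support}
\lambda_j=\sum_r\tbinom jrN_r,\qquad\Delta_j=\sum_r\tbinom{j-1}{r-1}N_r.
\end{equation}
The ratio $\binom jr/j$ is nondecreasing in $j$, and so is $\binom{j-1}{r-1}/j$ when $r\ge2$. In particular, $\lambda_j/j$ is nondecreasing. Witt's formula \cite{Reu} gives $j^k/k\le\lambda_{j,k}\le\sum_{i\le k}j^i/i$. By induction on $k$,
\begin{equation}\label{eq:witt}
\lambda_{j,k}\le3j^k/k\quad(j\ge2),\qquad\lambda_{j,k}\le2j^k/k\quad(j\ge3).
\end{equation}

A path with $m$ segments is a tuple $X\in V^m$. Its \emph{vertices} are $g_i=e^{X_1}\cdots e^{X_i}$. By Chen's formula \cite{Chen}, its truncated signature is $\Phi(X)=g_m$. Let $L_m\subseteq G$ be the closure of $\Phi(V^m)$. Define $P_m\subseteq G$ in the same way from polynomial paths of degree $m$.

The proof of \cite[Theorem 6.1]{AFS} shows that an element of $G$ with nonzero first level is determined, up to dilation, by its $k$th tensor up to scaling. Hence $\dim\cL_{d,k,m}=\dim L_m-1$. Moreover, $\cL_{d,k,m}$ is rationally identifiable if $\Phi$ is injective on a dense open subset of $V^m$. The same holds for $P_m$. From now on we work in $G$.

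\subsection{Adding a Segment}

We identify the tangent spaces of $G$ with $\fg$ by right translation. Put $\phi(x)=(e^x-1)/x$. The image of the differential of $\Phi$ at $X$ is
\[
T(X)=\sum_{i=1}^mg_{i-1}\phi(X_i)\cdot V.
\]
The $i$th summand contains $g_{i-1}\cdot X_i=g_i\cdot X_i$. Concatenation, reversal and scaling of paths give
\begin{gather*}
T(X,Y)=T(X)+\Phi(X)\cdot T(Y),\qquad T(tX)=D_tT(X),\\
\Phi(X)^{-1}\cdot T(X)=T(-X_m,\ldots,-X_1).
\end{gather*}
We use these rules freely, along with the fact that the dimension of a span can only drop in a limit.

All definitions apply to any quotient $Q=\fg/J$ by an ideal, with group $G_Q$. For such $Q$ we set $\delta_m=\dim L_m-\dim L_{m-1}$. Let $q_j$ be the dimension of the image of $\fg(W)$ in $Q$, for a generic $j$-dimensional subspace $W\subseteq V$. Thus $q_0=0$ and $q_d=\dim Q$.

\begin{lemma}\label{lem:chow}
Let $Y\subseteq G_Q$ be an irreducible subvariety whose tangent space at a generic point $g$ contains $g\cdot V$. Then $Y=G_Q$.
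\end{lemma}

\begin{proof}
The left-invariant vector fields given by $V$ are tangent to $Y$. So are their iterated brackets, and these span $Q$.
\end{proof}

\begin{proposition}\label{prop:step}
For every $Q$ we have $d\ge\delta_1\ge\delta_2\ge\cdots$ and
\[
\dim Q-\dim L_{m-1}\le q_{\delta_m}.
\]
\end{proposition}

\begin{proof}
The space $T(X_1,\ldots,X_{m+1})$ is the sum of the contributions of the first $m$ and of the last $m$ segments. Both contain the contribution of the middle $m-1$ segments. Hence $\delta_{m+1}\le\delta_m$.

Let $j=\delta_m$, and take $n\ge m$ with $L_{n-1}\ne G_Q$. For generic $X$, the map
\[
V\to Q/T(X_1,\ldots,X_{n-1}),\qquad v\mapsto g_{n-1}\phi(X_n)\cdot v
\]
has rank $\delta_n\le j$. It does not kill $X_n$, by Lemma \ref{lem:chow}. So $\delta_n\ge1$, and the map keeps its rank on a generic $j$-dimensional subspace $W$ through $X_n$. Therefore $L_{n-1}\exp(W)$ is dense in $L_n$ for generic $W$. One $W$ serves for the finitely many $n$ in question. It follows that $L_{m-1}\exp(\fg(W))$ is dense in $G_Q$.
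\end{proof}

\begin{example}[$k=2$]
Here $\delta_m=d-m+1$ for $m\le d$, by \cite[Theorem 3.4]{AFS}. The codimension of $L_{m-1}$ in $G$ is $\binom{d-m+2}{2}=\lambda_{\delta_m}$. So the bound is attained, and going beyond it must use $k\ge3$.\hfill$\diamondsuit$
\end{example}

\begin{corollary}\label{cor:fill}
If $L_m\subseteq G$ has codimension $\le\lambda_j$, where $1\le j\le d$, then at most $j+2\lambda_j/j$ further segments are needed to fill $G$. In particular, $M\le d+2\lambda_d/d$.
\end{corollary}

\begin{proof}
While the codimension exceeds $\lambda_{i-1}$, each segment lowers it by at least $i$. Using (\ref{eq:support}) and $\frac1i\binom{i-1}{r-1}\le\frac1{r-1}\binom{i-2}{r-2}$, the number of segments needed is at most
\[
\sum_{i\le j}\Bigl\lceil\frac{\Delta_i}i\Bigr\rceil\le j+\sum_{i\le j}\frac{\Delta_i-1}i\le j+\sum_{r\ge2}\frac{N_r}{r-1}\binom{j-1}{r-1}\le j+\frac{2\lambda_j}j.\qedhere
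\]
\end{proof}

\section{Paths in the Plane}\label{sec:plane}

For $d=2$, Lemma \ref{lem:chow} leaves room for at most one left-invariant direction from $V$ at a generic point of a proper subvariety. This makes the planar case rigid.

\begin{theorem}\label{thm:plane}
For all $k\ge3$ and $m\ge1$, both $\cL_{2,k,m}$ and $\cP_{2,k,m}$ have dimension $\min\{2m,\lambda_{2,k}\}-1$. Hence $M=M'=\lceil\lambda_{2,k}/2\rceil$. If $2m<\lambda_{2,k}$ then $\cP_{2,k,m}$ is rationally identifiable.
\end{theorem}

\begin{proof}
If $\delta_m\le1$ then $L_{m-1}$ has codimension $\le\lambda_1=1$, by Proposition \ref{prop:step}. This proves the claim for piecewise linear paths.

For polynomial paths it suffices to show that the parametrization of $P_m$ is generically injective whenever $P_m\ne G$. Let $X$ be a polynomial path with $X(0)=0$, and let $\gamma_X(t)$ be the truncated signature of $u\mapsto X(tu)$. The curve $\gamma_X$ lies in $P_m$, and its velocity is $\gamma_X(t)\cdot X'(t)$. By Lemma \ref{lem:chow}, the intersection of $g\cdot V$ with the tangent space of $P_m$ is thus a line for generic $g\in P_m$. The $\gamma_X$ are integral curves of this line field.

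Suppose that two generic paths $X$ and $Y$ have the same signature $g$. Then $\gamma_X$ and $\gamma_Y$ trace the same curve near $g$. Projecting to $V$, we see that $X$ and $Y$ parametrize the same irreducible plane curve. By genericity, the fibers of $X$ and of $Y$ over the two endpoints are single reduced points. So both maps are normalizations of that curve, and $Y=X\circ\alpha$ for an affine automorphism $\alpha$ of $\CC$. Since $\alpha$ fixes $0$ and $1$, we have $Y=X$.
\end{proof}

Projecting onto coordinate planes gives a consequence in every dimension.

\begin{corollary}\label{cor:poly}
If $2m<\lambda_{2,k}$ then $\cP_{d,k,m}$ is rationally identifiable for all $d\ge2$.
\end{corollary}

\section{Asymptotically Sharp Bounds}\label{sec:asymptotic}

We now return to piecewise linear paths in any dimension. The error terms involve
\[
b=3\lambda_{d,\lfloor k/2\rfloor}+d^2,
\]
which is roughly the square root of $\lambda_d$.

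\begin{theorem}\label{thm:bounds}
Let $d\ge2$ and $k\ge3$.
\begin{enumerate}
\item[(a)] We have $\dim\cL_{d,k,m}=dm-1$ for $m\le\lambda_d/d-db$. If $k\le4$ then this holds for $m\le\lambda_d/d-3d^{k-2}$.
\item[(b)] We have $M\le\lambda_d/d+(d+2)b+1$. For every fixed $k$, we have $M=(1+o(1))\lambda_d/d$ as $d\to\infty$.
\item[(c)] The variety $\cL_{d,k,m}$ is rationally identifiable for $m\le\lambda_d/d-db-2(k+1)d^4$.
\end{enumerate}
\end{theorem}

By (\ref{eq:witt}), the range in (a) is $(1-o(1))\lambda_d/d$ as $d+k\to\infty$. The same is true in (c) provided $k\ge6$.

\begin{example}[$d=100$, $k=3$]
The conjectured threshold is $\lambda_d/d=3383.5$. Part (a) gives the dimension for $m\le3083$, while \cite{PSS} covers $m\le100$.\hfill$\diamondsuit$
\end{example}

\subsection{Stationarity}

Fix a quotient $Q$. Let $J_m$ be the largest ideal of $Q$ that lies in $T(X)$ for generic $X\in V^m$. The next lemma is a version for paths of the stationarity lemma in \cite{TBC}.

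\begin{lemma}\label{lem:stationary}
Let $U\subseteq Q$ be a subspace, and let $\nu_m=\dim(U\cap\theta\cdot T(X))$ for generic $\theta\in G_Q$ and $X\in V^m$. If $\nu_m=\nu_{m+1}$ then $\nu_m=\dim(U\cap J_m)$.
\end{lemma}

\begin{proof}
Regard $F(\theta;X)=U\cap\theta\cdot T(X)$ as a rational map to a Grassmannian. Both $F(\theta;X_1,\ldots,X_m)$ and $F(\theta e^{X_1};X_2,\ldots,X_{m+1})$ lie in $F(\theta;X_1,\ldots,X_{m+1})$, so they are equal. Iterating gives
\[
F(\theta;X_1,\ldots,X_m)=F(\theta g_n;X_{n+1},\ldots,X_{n+m}).
\]
For $n\ge m+M$ the two arguments are generic and independent. Hence $F$ is constant. A generic $T(X)$ then contains $\theta^{-1}\cdot F$ for all $\theta$, so it contains the ideal generated by $F$. This gives $F\subseteq U\cap J_m$, and the reverse inclusion is clear.
\end{proof}

To apply the lemma we must put the later part of a path in generic position relative to the earlier part. For tangent vectors of degree above $k/2$, a short connecting path achieves this.

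\begin{proposition}\label{prop:key}
For every $Q$ and $n\ge1$ there is an $m$ with $n\le m\le n+db$ such that $j=\delta_{m+1}$ satisfies
\[
\dim L_m\ge jm+\dim Q-q_j-(j+1)b.
\]
\end{proposition}

\begin{proof}
Let $l=\lfloor(k-1)/2\rfloor$. By Corollary \ref{cor:fill}, some number $r\le d+2\lambda_{d,l}/d$ of segments fills the group at level $l$. Our choice of $b$ ensures
\begin{equation}\label{eq:b}
b>(d-1)r+\lambda_{d,k-l-1}.
\end{equation}
Choose $Y\in V^b$ generic for each of the quotients $Q/J_m$ with $n\le m\le n+db$. Let $U$ be the intersection of $T(Y)$ with the image of $\fg_{\ge k-l}$. Its codimension in $T(Y)$ is at most $\lambda_{d,k-l-1}$. The sequence $\nu_m$ is nondecreasing and bounded by $db$. So some $m$ in the stated range has $\nu_m=\nu_{m+1}$. Let $j=\delta_{m+1}$. If $j=d$ then the claim is clear, so assume $j<d$.

The subspace $h\cdot U$ depends only on the class of $h\in G$ at level $l$. For generic $X\in V^m$ and $Z\in V^r$, the space $\Phi(X,Z)\cdot U$ is therefore a generic translate of $U$. Its dimension modulo $T(X)$ is $\dim U-\nu_m$. It lies in $T(X,Z,Y)$, whose dimension modulo $T(X)$ is at most $j(r+b)$. By Lemma \ref{lem:stationary}, the image of $U$ in $\bar Q=Q/J_m$ has dimension $\le j(r+b)$.

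We mark the invariants of $\bar Q$ with a bar. By (\ref{eq:b}),
\[
\dim\bar L_b\le j(r+b)+\lambda_{d,k-l-1}<(j+1)b.
\]
Proposition \ref{prop:step} yields $\bar\delta_b\le j$, and then $\dim\bar Q\le(j+1)b+q_j$. Since $T(X)$ contains $J_m$, we also have $\bar\delta_{m+1}=j$, so $\dim\bar L_m\ge jm$. The claim follows from $\dim L_m=\dim\bar L_m+\dim Q-\dim\bar Q$.
\end{proof}

\begin{corollary}\label{cor:window}
Let $Q$ be any quotient of $\fg$, and let $\mu\ge0$.
\begin{enumerate}
\item[(a)] If $\dim Q-q_j\ge(d-j)\mu$ for $0\le j<d$, then $\dim L_n=dn$ for $n\le\mu-db$.
\item[(b)] If $q_j\le j\mu$ for $1\le j\le d$, then $L_n=G_Q$ for $n\ge\lceil\mu\rceil+(d+2)b$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Suppose $\dim L_n<dn$, and take $m$ and $j$ as in Proposition \ref{prop:key}. Then $j<d$ and $\dim L_m<dn+(d-1)(m-n)$. Comparing the two bounds on $\dim L_m$ gives
\[
(d-j)(\mu-n)<(d-1-j)(m-n)+(j+1)b\le(d-j)db.
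\]
(b) Apply Proposition \ref{prop:key} with $n=\lceil\mu\rceil+2b$. If $j\ge1$ then it gives $\dim L_m\ge\dim Q$. If $j=0$ then $L_m=G_Q$ by Proposition \ref{prop:step}.
\end{proof}

\subsection{Long Segments}

Scaling up the end of a path pushes its tangent vectors into high degrees, where they generate small ideals. Corollary \ref{cor:window} can then be applied to the quotient.

For a subspace $B$ of a graded quotient of $\fg$, let $B^\infty=\lim_{t\to\infty}D_tB$. This graded subspace has the same dimension as $B$. It is spanned by the top-degree components of the elements of $B$.

Fix a splitting $V=V'\oplus\CC y$. Let $\fh=\fg(V')$, and let $I$ be the span of the Lie monomials that contain $y$ exactly once. Let $\TT$ be the tensor algebra of $V'$, truncated above degree $k-1$. The map $w\mapsto w\cdot y$ is an isomorphism $\TT\to I$, because the words in $w\cdot y$ that end in $y$ sum to $wy$. Recall also that bracketing with $y$ is injective on $V'$ and on $\fg_i$ for $2\le i<k$.

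\begin{lemma}\label{lem:long}
Let $k\ge4$, $v\in V$ and $\eta\in\fh+I$. If $\phi(y)\cdot v+e^y\cdot\eta$ lies in $\fg_{\le k-3}$, then $v$ and $\eta$ are multiples of $y$.
\end{lemma}

\begin{proof}
We grade by the number $n$ of letters from $V'$, and fix $n\ge1$. The corresponding part of $\eta$ is $\alpha+\beta$, with $\alpha\in\fh\cap\fg_n$ and $\beta\in I\cap\fg_{n+1}$. Let $v'$ be the corresponding part of $v$, which is zero unless $n=1$. If $n\ge k-2$ then $e^y\cdot(\alpha+\beta)=0$, so $\alpha=\beta=0$. Otherwise, the vanishing of the components of degree $i=k-2,k-1,k$ says that
\[
y^{i-n-1}\cdot\bigl(\tfrac1i[y,v']+[y,\alpha]+(i-n)\beta\bigr)=0.
\]
The functions $1/i$, $1$, $i$ are independent on three positive integers. So $v'=\alpha=\beta=0$.
\end{proof}

\begin{corollary}\label{cor:long}
Let $4\le k'\le k$, and let $J\subseteq\fg_{>k'}$ be a graded ideal. Let $B$ be the image in $\fg/J$ of a subspace of $T(y)+e^y\cdot(\fh+I)+\fg_{>k'}$ that contains $y$. Then $B^\infty=\CC y\oplus B'$, where $B'$ lies in degrees $\ge k'-2$.
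\end{corollary}

\begin{proof}
By Lemma \ref{lem:long} at level $k'$, the elements of $B$ of degree $\le k'-3$ are multiples of $y$.
\end{proof}

Note that a subspace $B'$ in degrees $\ge k-i$ generates an ideal of dimension at most $(1+d+\cdots+d^i)\dim B'\le2d^i\dim B'$.

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
For $Q=\fg$ we have $q_j=\lambda_j\le j\lambda_d/d$. Corollary \ref{cor:window} with $\mu=\lambda_d/d$ gives the first assertions in (a) and (b). The second assertion in (b) follows for $k\ge5$.

\smallskip
\emph{The cases $k=3,4$.} Put $c=d^{k-2}$. As ${\rm GL}(V)$-modules, $\fg_1,\fg_2,\fg_3$ are irreducible, and $\fg_4=S_{31}V\oplus S_{211}V$. The ideals $J_n\subseteq\fg$ are ${\rm GL}(V)$-invariant and increasing in $n$. If $J_n$ does not contain $\fg_k$, then it is a proper submodule of $\fg_k$.

Suppose this is the case and $\delta_{n+1}<d$. In $\fg/J_n$ we have $T(x)^\infty=\CC x\oplus x^i\cdot V$, where $i=2$ if $J_n=S_{31}V$, and $i=k-1$ otherwise. The ideal $K_x$ generated by $x^i\cdot V$ has dimension $\le c$. For generic $X\in V^n$ and $x$, the space $T(X)$ meets $g_n\cdot T(tx)$ nontrivially, so it also meets $g_n\cdot T(x)^\infty$ nontrivially. This leaves two possibilities.
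\begin{itemize}
\item We have $g_n\cdot x\in T(X)+K_x$. Let $x$ run over a generic basis, and apply Lemma \ref{lem:chow} modulo the sum of the ideals $K_x$. We find that $L_n$ has codimension $\le dc$.
\item We have $T(X)\cap K_x\ne0$. Lemma \ref{lem:stationary} with $U=K_x$ then shows that $J_{n+c}\supsetneq J_n$.
\end{itemize}
After at most two enlargements the ideal contains $\fg_k$, and then the codimension is at most $\lambda_{d,k-1}\le dc$. Hence $\delta_{m+1}<d$ implies that $L_{m+2c}$ has codimension $\le dc$, so $\lambda_d\le dm+3dc$. This proves the rest of (a). At the end of the range in (a) the codimension is $O(d^{k-1})$. Corollary \ref{cor:fill}, with $j$ of order $d^{1-1/k}$, proves the rest of (b).

\smallskip
\emph{Identifiability.} The range in (c) is empty for $k=3$, so let $k\ge4$ and $m\ge2$. Put $N(x)=\sum_ix^i\cdot V$. For independent $x$ and $y$, let $B(y,x)=T(y)+e^y\cdot N(x)$. Taking $V'\ni x$, we have $N(x)\subseteq\fh+I$. So $T(y)\cap e^y\cdot N(x)=\CC y$ by Lemma \ref{lem:long}. By Corollary \ref{cor:long}, $B(y,x)^\infty=\CC y\oplus B'$, where $B'$ generates an ideal of dimension $\le2(k+1)d^3$.

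Let $y$ run over a basis, choose one $x$ for each $y$, and let $J$ be the sum of these $d$ ideals. Corollary \ref{cor:window}(a) applies to $\fg/J$ with $\mu=\lambda_d/d-2(k+1)d^4$. It shows that $L_{m-1}$ has dimension $d(m-1)$ modulo $J$. Hence, for generic $C\in V^{m-2}$, some basis vector $y$ is such that $T(C)+\CC\,\Phi(C)\cdot y$ has dimension $d(m-2)+1$ modulo $J$. Thus $T(C)$ meets $\Phi(C)\cdot B(y,x)^\infty$ trivially. It therefore meets $\Phi(C)\cdot B(y,x)$ trivially for a generic path $X=(C,y,x)$. For $T'=\Phi(X)^{-1}\cdot T(X)$ we conclude
\begin{equation}\label{eq:line}
T'\cap N(x)=\phi(-x)\cdot V+\CC\,e^{-x}\cdot y.
\end{equation}

Suppose a second generic path has the same signature and has last segment $x'$. It gives the same tangent space to $L_m$, so $T'\supseteq\phi(-x')\cdot V\ni x'$. Now $N(x)/\CC x\cong(V/\CC x)\otimes\CC[z]/(z^k)$, with $z$ acting as $-x$. The series $\phi(tz),\phi(z),e^z$ are independent modulo $z^3$ unless $t=1$. For $t=0$, this and (\ref{eq:line}) show that $x'$ is a multiple $tx$ of $x$. Then $\phi(-tx)\cdot y$ lies in (\ref{eq:line}), which forces $t=1$. So the last segments agree, and (c) follows by induction on $m$.
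\end{proof}

\section{The Exact Dimension}\label{sec:exact}

We now come to our main result.

\begin{theorem}\label{thm:main}
Let $k\ge40$. For all $d\ge2$ and $m\ge1$,
\[
\dim\cL_{d,k,m}=\min\{dm,\lambda_{d,k}\}-1.
\]
In particular, $M=\lceil\lambda_{d,k}/d\rceil$.
\end{theorem}

The proof is by induction on $d$. We place the final part of the path in the hyperplane $V'$, with just enough segments to fill $\fh$. Each of these segments contributes one further tangent vector, which lies in $I$. Such vectors can be added one at a time, and they absorb the error term of Section \ref{sec:asymptotic}.

Since $d-1$ need not divide $\dim\fh$, the induction requires a stronger statement. Call $X\in V^m$ \emph{$p$-doubled} if $X_{2i-1}=X_{2i}$ for $i\le p$. The vector $g_{2i-1}\cdot X_{2i}$ then lies in two summands of $T(X)$, so $\dim T(X)\le dm-p$.

\begin{proposition}\label{prop:doubled}
Let $k\ge40$, $0\le p<d$ and $m\ge2p$. A generic $p$-doubled path $X\in V^m$ satisfies $\dim T(X)=\min\{dm-p,\lambda_d\}$.
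\end{proposition}

Theorem \ref{thm:main} is the case $p=0$.

\subsection{Two Independence Lemmas}

We write $h_i$ for the vertices of a path $Z$.

\begin{lemma}\label{lem:hermite}
Let $Z=(x_1,x_1,\ldots,x_r,x_r)$, where $x_1,\ldots,x_r\in V$ are independent.
\begin{enumerate}
\item[(a)] The tensors $h_0,\ldots,h_{2r}$ and $h_{i-1}\phi(Z_i)$, for $1\le i\le2r$, are independent modulo degree $5$.
\item[(b)] We have $\dim T(Z)=(2d-1)r$ at level $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The series $1,e^t,e^{2t},\phi(t),e^t\phi(t)$ are independent modulo $t^5$. Dually, this says that a polynomial of degree $\le5$ with equal values and zero derivative at $0,1,2$ is constant. In a linear relation, the terms that involve $x_r$ sum to $h_{2r-2}f(x_r)$, where $f$ is a combination of the last four series. Then $f$ is constant modulo $t^5$, so its coefficients vanish. Now use induction on $r$.

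(b) Choose a hyperplane $W$ that contains $x_1,\ldots,x_{r-1}$ but not $x=x_r$. The last two segments contribute the vectors
\[
h_{2r-2}\cdot\bigl(cx+\phi(x)\cdot v+e^x\phi(x)\cdot w\bigr),\qquad c\in\CC,\quad v,w\in W.
\]
Suppose such a vector lies in $T(Z_1,\ldots,Z_{2r-2})$, so it has degree $\le1$ in $x$. Its terms of degree $2$ and $3$ in $x$ give $v+7w=v+15w=0$, so $v=w=0$. Then $c\,h_{2r-2}\cdot x$ is a combination of the $h_{i-1}\phi(Z_i)\cdot x$ with $i\le2r-2$. Hence $c=0$ by (a).
\end{proof}

Let $\TT_r\subseteq\TT$ be the span of all products of $r$ exponentials of vectors in $V'$. Thus $\TT_1$ is the space of symmetric tensors, and it is also spanned by the $\phi(v)$ with $v\in V'$. We have $\TT_r=\TT$ for $r\ge k-1$.

\begin{lemma}\label{lem:rankone}
Fix a subspace $S\subseteq\TT$. For a path $Z$ in $V'$, let $S_n$ be spanned by $S$ and the $h_{i-1}\phi(Z_i)$ with $i\le n$. If $S_{n+1}=S_n$ for generic $Z$, then $S_n\supseteq\TT_{n+1}$ for generic $Z$.
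\end{lemma}

\begin{proof}
We show by downward induction on $i$ that $S_n$ is independent of $Z_{i+1},\ldots,Z_n$ and contains $h_i\TT_{n+1-i}$. The case $i=n$ is the hypothesis, and $i=0$ is the conclusion.

Assume the claim for some $i\ge1$, and replace $Z_i$ by $tZ_i$. The generators that move are $t\,h_{i-1}\phi(tZ_i)$ and certain $h_{i-1}e^{tZ_i}w$ with $w\in\TT_{n-i}$. Their derivatives at $t=1$ are $h_i$ and $h_iZ_iw$, which lie in $S_n$. So $S_n$ does not change when $Z_i$ is scaled. Letting $t\to0$, we find $S_n\supseteq h_{i-1}\TT_{n+1-i}$.

This last space contains all generators that involve $Z_i$, and it does not depend on $Z_i$. Hence $S_n$ is independent of $Z_i$. Varying $Z_i$ in the inclusion $S_n\supseteq h_i\TT_{n+1-i}$ now gives $S_n\supseteq h_{i-1}\TT_{n+2-i}$.
\end{proof}

\subsection{Specializing to a Hyperplane}

We begin the proof of Proposition \ref{prop:doubled} with $d=2$. The case $p=0$ is Theorem \ref{thm:plane}. For $p=1$, reverse the path and write it as $(C,x,x)$. We must show that $T(C,x,x)\ne T(C,x)$ unless $T(C,x)=\fg$. Suppose the two spaces are equal for generic $C$ and $x$. Since $T(C,2x)\subseteq T(C,x,x)$, the rational map $t\mapsto T(C,tx)$ is invariant under $t\mapsto2t$. Hence it is constant. Differentiating $t\phi(tx)$ gives $\Phi(C,x)\cdot V\subseteq T(C,x)$, and Lemma \ref{lem:chow} applies.

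Now let $d\ge3$, and assume the proposition for $d-1$. A segment adds at most $d$ to $\dim T(X)$, so it suffices to treat those $m$ with $|dm-p-\lambda_d|<d$. Define $s$, $p'$ and $a$ by
\[
(d-1)s-p'=\lambda_{d-1},\qquad0\le p'<d-1,\qquad a=m-s.
\]
Then
\begin{equation}\label{eq:a}
\bigl|\,a-(\Delta_d-s)/d\,\bigr|<2.
\end{equation}
With $\tau=kd^{12}$, we claim that
\begin{equation}\label{eq:s}
s\ge d(db+\tau+3).
\end{equation}
Indeed, $s\ge(d-1)^{k-1}/k$, and (\ref{eq:witt}) gives $b\le12d^{k/2}/k+d^2$. For $k\ge40$ we also have $k(d^4+d\tau+3d)\le2k^2d^{13}\le d^{k/2+2}$. So it suffices that $(d-1)^{k-1}\ge13\,d^{k/2+2}$. The ratio of the two sides increases with $d$ and with $k$, and $2^{39}>13\cdot3^{22}$.

Let $X\in V^a$ be a generic $p$-doubled path, and let $Z\in(V')^s$ be a generic $p'$-doubled path. For $2p'\le n\le s$, let $R_n\subseteq\TT$ be spanned by the $h_{2i-1}$ with $i\le p'$ and the $h_{i-1}\phi(Z_i)$ with $i\le n$. Put
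\[
E_n=T(X)+\Phi(X)\cdot(\fh+R_n\cdot y).
\]

The generic dimension in Proposition \ref{prop:doubled} is at least $\dim E_s$. To see this, note that the variations of $Z$ inside $V'$ span $\fh$, by the induction hypothesis. The variations in direction $y$ give the vectors $h_{i-1}\phi(Z_i)\cdot y$. Next replace $Z_{2i-1}$ and $Z_{2i}$ by $Z_{2i-1}+\epsilon y$ and $Z_{2i}-\epsilon y$, for $i\le p'$. For $\epsilon\ne0$, the space $T(Z)$ contains $h_{2i-1}\cdot Z_{2i-1}$ and $h_{2i-1}\cdot Z_{2i}$, so it contains $h_{2i-1}\cdot y$. Now let $\epsilon\to0$.

Put $n_0=2p'+k$, which is at most $s$ by (\ref{eq:s}). The next two lemmas are proved in Subsection \ref{sec:lemmas}.

\begin{lemma}\label{lem:span}
We have $T(X)+\Phi(X)\cdot(\fh+I)=\fg$.
\end{lemma}

\begin{lemma}\label{lem:indep}
We have $\dim E_{n_0}=da-p+\lambda_{d-1}+p'+n_0$.
\end{lemma}

They finish the proof. Fix generic $X$ and $Z_1,\ldots,Z_{2p'}$. By Lemma \ref{lem:span}, the map
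\[
\TT\to\fg/E_{2p'},\qquad w\mapsto\Phi(X)h_{2p'}w\cdot y
\]
is onto. Apply Lemma \ref{lem:rankone} to its kernel and to the remaining segments of $Z$. For $n\ge n_0$ it shows that $\dim E_{n+1}=\dim E_n+1$ unless $E_n=\fg$. Since $da-p+\lambda_{d-1}+p'+s=dm-p$, Lemma \ref{lem:indep} gives $\dim E_s=\min\{dm-p,\lambda_d\}$. This proves Proposition \ref{prop:doubled} and Theorem \ref{thm:main}.\qed

\subsection{Spanning and Independence}\label{sec:lemmas}

In both proofs we write a generic $j$-dimensional subspace of $V$ as $W=W'\oplus\CC(y+v)$, where $W'\subseteq V'$ and $v\in V'$.

\begin{proof}[Proof of Lemma \ref{lem:span}]
The space $J=(\fh+I)\cap\fg_k$ is central. So it suffices to show that $a-2p$ generic segments fill $Q=\fg/J$. The ideal $J$ contains all Lie monomials of degree $k$ in $\fg(W)$ that involve $y+v$ at most once. Hence
\[
q_j\le F_j:=\Delta_j+\lambda_{j-1,k-1}-(j-1)^{k-1}.
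\]
The number $F_j$ counts the Lyndon words in $j$ letters that have length $<k$, or that have length $k$ and contain the last letter at least twice. Sorting the latter by their set of letters, as in (\ref{eq:support}), shows that $F_j/j$ is nondecreasing. So Corollary \ref{cor:window}(b) applies with $\mu=F_d/d$. By (\ref{eq:witt}) and (\ref{eq:s}),
\[
\Delta_d-s-F_d=(d-1)^{k-1}-\lambda_{d-1,k-1}-s\ge2s\ge d(d+2)b+2d^2+d.
\]
Together with (\ref{eq:a}), this gives $a-2p\ge\mu+1+(d+2)b$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
We first check that $1$ and the $p'+n_0$ generators of $R_{n_0}$ are independent. For the first $2p'$ segments this is Lemma \ref{lem:hermite}(a). Suppose one of the next $k$ segments failed to enlarge the span. By Lemma \ref{lem:rankone}, the span would contain a translate of $\TT_1$. This is impossible, since $\dim\TT_1\ge1+(d-1)(k-1)>3p'+k$.

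Now choose $X$ as follows. It starts with the reverse of $(u,x_1,x_1,\ldots,x_p,x_p)$, where $u,x_1,\ldots,x_p$ are independent. It continues with a generic path $C$ of $a-2p-3$ segments. It ends with a vector $x\notin\CC y$, followed by $y$. Put $g=\Phi(C)$ and
\[
A=T(u,x_1,x_1,\ldots,x_p,x_p),\qquad B=T(y)+e^y\cdot(\fh+R_{n_0}\cdot y).
\]
Translated to the start of $C$, the space $E_{n_0}$ becomes
\begin{equation}\label{eq:sum}
A+T(C)+g\cdot\bigl(T(x)+e^x\cdot B\bigr).
\end{equation}
Lemma \ref{lem:hermite}(b), with the first segment deleted, shows that $\dim A=d(2p+1)-p$, already at level $5$. Lemma \ref{lem:long} and $1\notin R_{n_0}$ show that $\dim B=d+\lambda_{d-1}+p'+n_0$. We must show that (\ref{eq:sum}) can be a direct sum, with $T(C)$ of full dimension. We pass to three successive limits.

\smallskip
\emph{First limit.} Scaling the segment $y$ and the path $Z$ replaces $B$ by $D_tB$. So we may replace $B$ by $B^\infty$. By Corollary \ref{cor:long}, this lies in $\CC y+\fg_{\ge k-2}$. It contains the central subspace
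\[
J_0=(e^y\cdot\fh)^\infty=\bigoplus_iy^{k-i}\cdot(\fh\cap\fg_i),\qquad\dim J_0=\lambda_{d-1}.
\]

\emph{Second limit.} We use Lemma \ref{lem:long} and Corollary \ref{cor:long} at level $k-3$, with $x$ in the role of $y$. The sum $T(x)+e^x\cdot B^\infty$ is direct. Scaling $x$ replaces it by its limit $\CC x\oplus K$, where $J_0\subseteq K\subseteq\fg_{\ge k-5}$ and $\dim K/J_0\le5d+k$. The ideal $J(x)$ generated by $K$ satisfies $\dim J(x)/J_0\le2d^5(5d+k)$.

\smallskip
\emph{Third limit.} The space $A$ embeds into $\fg/J(x)$. We use Corollary \ref{cor:long} with $k'=k-6$ and with $u$ in the role of $y$. Scaling the first $2p+1$ segments replaces the image of $A$ by $\CC u\oplus K'$. Here $K'$ lies in degrees $\ge k-8$, and $\dim K'\le2d^2$. The ideal $J(u,x)$ generated by $J(x)$ and $K'$ satisfies $\dim J(u,x)/J(x)\le4d^{10}$.

\smallskip
It now suffices to find $u$ and $x$ for which
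\begin{equation}\label{eq:goal}
\CC u+T(C)+\CC\,g\cdot x\quad\text{has dimension $d(a-2p-3)+2$ modulo $J(u,x)$.}
\end{equation}
Let $u$ and $x$ run over two bases of $V$, and let $J$ be the sum of the $d^2$ ideals $J(u,x)$. Then $\dim J/J_0\le2d^6(5d+k)+4d^{12}\le\tau$. We claim that $\dim L_a=da$ in $Q=\fg/J$. Granting this, the summands of $T(u,C,x)$ are independent modulo $J$ for generic $u$ and $x$. So (\ref{eq:goal}) holds modulo $J$ for generic $u$ and $x$. The relevant minors are bilinear in $u$ and $x$, so it also holds for some pair of basis vectors.

To prove the claim, let $1\le j<d$. The intersection $J_0\cap\fg(W)$ contains $\fg(W')\cap\fg_k$ and $[y+v,\,\fg(W')\cap\fg_{k-1}]$. So its dimension is at least $\lambda_{j-1}-\lambda_{j-1,k-2}$, and
\[
\dim Q-q_j\ge\Delta_d-\Delta_j-\lambda_{j-1,k-2}-\tau.
\]
By (\ref{eq:support}) and the monotonicity noted there,
\[
\frac jd\Delta_d-\Delta_j+1\ge\sum_{r\ge2}\Bigl[\frac j{j+1}\binom j{r-1}-\binom{j-1}{r-1}\Bigr]N_r\ge\frac12\sum_{r\ge3}\binom{j-1}{r-2}N_r.
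\]
The last sum is the dimension of the span of the Lie monomials in $j+1$ letters that involve two given letters $\alpha,\beta$ and at least one other. It is at least $2\lambda_{j-1,k-2}$. Indeed, $[\alpha,[\beta,\xi]]$ and $[\beta,[\alpha,\xi]]$ are independent as $\xi$ runs over a basis of the Lie polynomials of degree $\le k-2$ in the other letters. Hence
\[
\dim Q-q_j\ge(d-j)\mu,\qquad\text{where }\mu=\Delta_d/d-1-\tau.
\]
This also holds for $j=0$, since $\dim Q\ge\Delta_d-\tau$. By (\ref{eq:a}) and (\ref{eq:s}) we have $a\le\mu-db$. The claim follows from Corollary \ref{cor:window}(a).
\end{proof}

\begin{remark}\label{rem:open}
The constant $40$ comes from (\ref{eq:s}) for $d=3$, and we have not optimized it. Three parts of the conjectures in \cite{AFS} remain open.
\begin{itemize}
\item For $d\ge3$ and $3\le k<40$, we do not determine $\dim\cL_{d,k,m}$ in the window around $\lambda_d/d$ left by Theorem \ref{thm:bounds}.
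\item We do not prove identifiability of $\cL_{d,k,m}$ between the bound in Theorem \ref{thm:bounds}(c) and $\lambda_d/d$.
\item For polynomial paths with $d\ge3$ we obtain only Corollary \ref{cor:poly}. The arguments of Sections \ref{sec:asymptotic} and \ref{sec:exact} rest on concatenating segments, and they do not apply to that family.
\end{itemize}
\end{remark}

\end{document}
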